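\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremquote}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\Mqn}{\mathcal M_{q,n}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{Regular commuting nilpotents as an open orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

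\begin{abstract}
Haboush and Hyeon proved that the homogeneous space $\Mqn$ of conjugacy classes of regular $q$-tuples of commuting nilpotent $n\times n$ matrices is an open subscheme of a punctual Hilbert scheme. We give a short proof, valid in every characteristic, by writing down local sections of the orbit map. The same coordinates yield the universal property of $\Mqn$ and, over $\bC$, its structure as a smooth vector bundle over $\bP^{q-1}$. They also show that, for $q\ge2$, the fibration $\Mqn\to\bP^{q-1}$ is an algebraic vector bundle exactly when $n\le3$, or $n=4$ and the characteristic is two.
\end{abstract}
\maketitle

\section{Introduction}

Commuting matrices with a cyclic vector describe finite subschemes of affine space, and the nilpotent ones describe subschemes supported at the origin \cite{Na}. Baranovsky \cite{Bar} used this correspondence to deduce the irreducibility of the variety of commuting nilpotent pairs from that of the punctual Hilbert scheme of the plane \cite{Br,I2}. Premet \cite{P} argued in the opposite direction, in all characteristics. Bulois and Evain \cite{BE} extended the correspondence to nested Hilbert schemes.

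This article is about the {\it regular} $q$-tuples of commuting nilpotent endomorphisms of $k^n$, those in which some member $N_i$ satisfies $N_i^{n-1}\ne0$. Here $k$ is an algebraically closed field of any characteristic. Put
\[
A=A_{q,n}=k[x_1,\dots,x_q]/\langle x_1,\dots,x_q\rangle^n,\qquad G=\Aut(A),
\]
and let $G_1\subset G$ be the stabilizer of $\fq_1=\langle x_2,\dots,x_q\rangle$. Haboush and Hyeon \cite{HH} parametrize the conjugacy classes of regular tuples by the variety $\Mqn=G/G_1$. Their main theorem \cite[Theorem~8.2]{HH} is the following. We prove it in Section~\ref{S:hilbert}, after fixing terminology in Section~\ref{S:ideals}.

\begin{theoremquote}
The map $gG_1\mapsto g\fq_1$ is an isomorphism from $\Mqn$ onto an open subscheme of the punctual Hilbert scheme $\Hilb^n_{[0]}\bP^q$.
\end{theoremquote}

The proof in \cite{HH} first filters the unipotent radical of $G$ and computes the dimensions of several subgroups. It then factors that radical with the help of Rosenlicht's theorem on units, constructs an ideal sheaf on $\Mqn$ by descent, and proves a universal property by gluing classifying maps. We need none of these steps. The ideals in question have the form $I=\langle x_j-f_j(x_i):j\ne i\rangle$, and the substitution $x_j\mapsto x_j-f_j(x_i)$ is an element of $G$ that depends regularly on $I$. It inverts the orbit map directly, so no question of dimension, smoothness or separability arises. We quote only the existence of the Hilbert scheme and of the quotient $G/G_1$, which the statement already presupposes.

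The ingredients are not new. These normal forms for curvilinear ideals are classical; see \cite{Br,I2} for the plane. Over $\bC$, B\'erczi \cite[\S3]{Be} describes the same locus as the set of jets of curves modulo reparametrization. Closest to our argument is \cite{HH} itself: the substitutions form the group $\Gamma$ of its Definition~5.1, and the polynomials $f_j$ occur in the proof of its Proposition~7.4. The simplification comes from using them on the Hilbert scheme at the outset, to define a map into $G$.

The other three theorems announced in \cite{HH} then have short proofs too. In Section~\ref{S:universal} we show that $\Mqn$ is a fine moduli scheme and an affine space bundle over $\bP^{q-1}$. In Section~\ref{S:smooth} an orthogonal projection replaces the deformation and classifying space arguments of \cite[\S6]{HH}.

\begin{theoremquote}
Over $\bC$, the smooth fibre bundles $\Mqn$ and $\bigoplus_{j=1}^{n-2}T_{\bP^{q-1}}(j)$ over $\bP^{q-1}$ are isomorphic.
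\end{theoremquote}

This corrects the twists in the arXiv version of \cite{HH} by one (Remark~\ref{R:twist}). Lastly, \cite[Theorem~9.2]{HH} derives from a result of Iarrobino \cite{I1} on $\mathcal M_{2,4}$ that $\Mqn$ is not an algebraic vector bundle. Some cases have to be excluded. In Section~\ref{S:vector} we determine them, without using Iarrobino's result.

\begin{theoremquote}
Let $q,n\ge2$. Then $\Mqn\to\bP^{q-1}$ admits the structure of an algebraic vector bundle if and only if $n\le3$, or $n=4$ and $\operatorname{char}k=2$.
\end{theoremquote}

\section{The algebra $A_{q,n}$ and its regular ideals}\label{S:ideals}

For $n=1$ both spaces in the main theorem are a point, so we assume $n\ge2$ throughout. Let $\fm$ be the maximal ideal of $A$.

\begin{definition}
An ideal $I\subset A$ is {\it regular} (or {\it curvilinear}) if $A/I\simeq k[t]/\langle t^n\rangle$ as $k$-algebras.
\end{definition}

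\begin{lemma}\label{L:regular}
An ideal $I$ is regular if and only if $1,x_i,\dots,x_i^{n-1}$ is a basis of $A/I$ for some $i$.
\end{lemma}

\begin{proof}
If $A/I\simeq k[t]/\langle t^n\rangle$, the images of the $x_j$ generate $\langle t\rangle$. One of them is therefore $t$ times a unit, and its first $n$ powers, starting from $1$, form a basis. The converse holds because $x_i^n=0$.
\end{proof}

\begin{remark}
We recall why regular ideals correspond to conjugacy classes of regular tuples. Commuting nilpotents can be made strictly triangular simultaneously, so they turn $k^n$ into an $A$-module. If $N_i^{n-1}v\ne0$, then $v,N_iv,\dots,N_i^{n-1}v$ is a basis, and $a\mapsto av$ identifies the module with $A/I$ for a regular ideal $I$. This ideal is the annihilator of the module, so it depends only on the conjugacy class. Conversely, multiplication by $x_1,\dots,x_q$ on $A/I$ is a regular tuple for every regular $I$, and the two constructions are mutually inverse.
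\end{remark}

\section{$\Mqn$ as an open orbit in the punctual Hilbert scheme}\label{S:hilbert}

We define the two spaces as in \cite[Definitions~4.1 and~8.1]{HH}. Regard $x_1,\dots,x_q$ as affine coordinates on $\bP^q$ centred at a point $[0]$.

\begin{definition}
The variety $\Mqn$ is the quotient of the linear algebraic group $G\subset\GL(A)$ by $G_1$. The {\it punctual Hilbert scheme} $H=\Hilb^n_{[0]}\bP^q$ is the closed subset of $\Hilb^n\bP^q$ of subschemes supported at $[0]$, with its reduced structure.
\end{definition}

We use the defining property of each. A morphism from $G$ to a variety that is constant on the cosets $gG_1$ factors through the morphism $G\to G/G_1$ \cite[\S6]{Bo}. The scheme $\Hilb^n\bP^q$ represents flat families of subschemes of length $n$ \cite{Gr}.

In a local algebra of length $n$, the $n$th power of the maximal ideal is zero. So the closed points of $H$ are the ideals $I\subset A$ of colength $n$, and the universal family gives a vector bundle on $H$ with fibres $A/I$. Let $U_i\subset H$ be the open set on which its sections $1,x_i,\dots,x_i^{n-1}$ form a frame. By Lemma~\ref{L:regular}, $U=U_1\cup\dots\cup U_q$ is the set of regular ideals. Expanding the section $x_j$ in the frame on $U_i$, we get
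\begin{equation}\label{E:graph}
x_j\equiv f_j(x_i)\pmod I,\qquad f_j(t)=\sum_{m=1}^{n-1}c_{jm}(I)\,t^m,
\end{equation}
where the $c_{jm}$ are regular functions on $U_i$. There is no constant term because $x_i$ and $x_j$ are nilpotent in $A/I$.

\begin{theorem}\label{T:main}
The map $\eta:gG_1\mapsto g\fq_1$ is an isomorphism from $\Mqn$ onto the open subscheme $U$ of $\Hilb^n_{[0]}\bP^q$.
\end{theorem}

\begin{proof}
The quotients $A/g\fq_1$ form a flat family over $G$, since they are obtained from the constant family $A/\fq_1=k[x_1]/\langle x_1^n\rangle$ by an automorphism of $\cO_G\otimes A$. Each $g\fq_1$ is regular and $G$ is reduced, so we obtain a morphism $G\to U$. Its nonempty fibres are the cosets of $G_1$. Hence $\eta:G/G_1\to U$ is an injective morphism.

Fix $i$, and let $\tau\in G$ exchange $x_1$ and $x_i$. For $I\in U_i$, define $\sigma_I\in G$ by
\[
\sigma_I(x_i)=x_i,\qquad \sigma_I(x_j)=x_j-f_j(x_i)\quad(j\ne i).
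\]
This substitution is well defined on $A$ because $f_j(0)=0$, and changing the minus sign to a plus gives its inverse. Its matrix entries are polynomials in the $c_{jm}(I)$, so $I\mapsto\sigma_I$ is a morphism $U_i\to G$. By \eqref{E:graph},
\[
\sigma_I\tau\,\fq_1=\langle x_j-f_j(x_i):j\ne i\rangle\subset I,
\]
and equality holds because both ideals have colength $n$. Thus $\eta$ maps onto $U$, and on $U_i$ its inverse is the morphism $I\mapsto\sigma_I\tau G_1$. As $G/G_1$ and $U$ are reduced, $\eta$ is an isomorphism.
\end{proof}

This completes the proof of the main theorem. In the remaining sections we identify $\Mqn$ with $U$.

\section{The functor represented by $\Mqn$}\label{S:universal}

\begin{definition}
A {\it family of regular ideals} over a $k$-scheme $S$ is an ideal sheaf $\mathcal I\subset\cO_S\otimes A$ whose quotient is locally free of rank $n$ and whose geometric fibres are regular ideals.
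\end{definition}

These are the flat families that ``annihilate regular representations'' in \cite[\S7]{HH}. We read that condition as it is used there: flatness refers to the quotient, and the representations need exist only locally on $S$.

\begin{theorem}\label{T:universal}
The variety $\Mqn$ represents the functor of families of regular ideals. Moreover, the functions $c_{jm}$ with $j\ne i$ and $1\le m\le n-1$ define an isomorphism $U_i\simeq\bA^{(q-1)(n-1)}$.
\end{theorem}

\begin{proof}
The closed subscheme $H'=\Hilb^n(\Spec A)$ of $\Hilb^n\bP^q$ has reduction $H$. Let $U_i'\subset H'$ be the open subscheme with reduction $U_i$. By Lemma~\ref{L:regular}, applied to geometric fibres, $\bigcup U_i'$ represents our functor. It therefore suffices to show that $U_i'$ is an affine space with the stated coordinates, for then $U_i'=U_i$.

Let $R$ be a $k$-algebra. An $R$-point of $U_i'$ is a quotient algebra of $R\otimes A$ with basis $1,x_i,\dots,x_i^{n-1}$. Equivalently, it is an $R$-algebra homomorphism
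\[
R\otimes A\to R[t]/\langle t^n\rangle,\qquad x_i\mapsto t,\quad x_j\mapsto f_j(t)\quad(j\ne i).
\]
The relation $x_i^{n-1}x_j=0$ forces $f_j(0)=0$. Conversely, any choice of the $f_j$ without constant terms kills all monomials of degree $n$, and so defines such a homomorphism.
\end{proof}

Let $\varpi(I)\in\bP^{q-1}$ be the tangent line of $\Spec A/I$ at the origin of $k^q$. As in Lemma~\ref{L:regular}, for a linear form $u$ the powers $1,u,\dots,u^{n-1}$ are a basis of $A/I$ exactly when $u$ is nonzero on this line. The map $\varpi$ is equivariant for the action of $G$ on tangent directions, so it is the fibration of \cite[Proposition~4.2]{HH}.

\begin{corollary}\label{C:bundle}
The map $\varpi:\Mqn\to\bP^{q-1}$ is a Zariski locally trivial bundle with fibre $\bA^{(q-1)(n-2)}$.
\end{corollary}

\begin{proof}
The preimage of the $i$th standard chart is $U_i$. There $\varpi$ is the coordinate projection $[c_{11}:\dots:c_{q1}]$, where $c_{i1}=1$. The fibre coordinates are the $c_{jm}$ with $j\ne i$ and $m\ge2$.
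\end{proof}

\section{$\Mqn$ as a sum of twisted tangent bundles}\label{S:smooth}

In this section $k=\bC$. Let $L=\cO(-1)$ be the tautological line bundle on $\bP^{q-1}$, and let $L^\perp$ be its orthogonal complement for the standard Hermitian metric on $\bC^q$. As smooth complex vector bundles, $T_{\bP^{q-1}}\simeq\Hom(L,L^\perp)$. We shall write each curvilinear subscheme as a graph over its own tangent line.

\begin{theorem}\label{T:smooth}
There are diffeomorphisms over $\bP^{q-1}$
\[
\Mqn\simeq\bigoplus_{m=2}^{n-1}\Hom(L^{\otimes m},L^\perp)\simeq\bigoplus_{j=1}^{n-2}T_{\bP^{q-1}}(j).
\]
\end{theorem}

\begin{proof}
Let $\ell=\bC v$ be a line, and let $u$ be the linear form with $u(v)=1$ and kernel $\ell^\perp$. Each $I\in\varpi^{-1}(\ell)$ is the kernel of a unique homomorphism $A\to\bC[t]/\langle t^n\rangle$ with $u\mapsto t$. The image of the vector $(x_1,\dots,x_q)$ has its linear coefficient in $\ell$ and is sent to $t$ by $u$. It therefore has the form
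\[
vt+w_2t^2+\dots+w_{n-1}t^{n-1},\qquad w_m\in\ell^\perp.
\]
Conversely, every such expression defines a homomorphism with $u\mapsto t$ whose kernel lies in $\varpi^{-1}(\ell)$. Replacing $v$ by $\lambda v$ replaces $u$ by $\lambda^{-1}u$ and $w_m$ by $\lambda^mw_m$. So the linear maps $v^{\otimes m}\mapsto w_m$ depend only on $I$, and they give the first bijection.

Locally on $\bP^{q-1}$ we may choose $v$ smoothly. To pass between the $c_{jm}$ and $(\ell,w_2,\dots,w_{n-1})$ is then to change between the bases $(x_i^m)$ and $(u^m)$ of $A/I$. The matrix of this change depends smoothly on either set of data, so the bijection is a diffeomorphism. Finally, $\Hom(L^{\otimes m},L^\perp)\simeq T_{\bP^{q-1}}(m-1)$.
\end{proof}

\begin{remark}\label{R:twist}
In Theorem~6.3 of the arXiv version of \cite{HH}, the index $j$ runs from $2$ to $n-1$. For $\mathcal M_{2,3}$ this gives $\cO_{\bP^1}(4)$ in place of $\cO_{\bP^1}(3)$, and the two total spaces have different intersection forms. Section~9 of that paper uses the correct value $\cO_{\bP^1}(3)$.
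\end{remark}

\section{When $\Mqn\to\bP^{q-1}$ is an algebraic vector bundle}\label{S:vector}

Let $q\ge2$. We give names to two of the expansions \eqref{E:graph}:
\[
x_2=a(x_1)=\sum_m a_mx_1^m\ \text{ on }U_1,\qquad
x_1=b(x_2)=\sum_m b_mx_2^m\ \text{ on }U_2.
\]
On $U_1\cap U_2$, which is the locus $a_1\ne0$ in $U_1$, we have $b(a(t))\equiv t$ modulo $t^n$. Thus the transition functions come from inverting a power series. The negative answer below for $(q,n)=(2,4)$ is due to Iarrobino \cite{I1}, as quoted in \cite[Theorem~9.1]{HH}.

\begin{theorem}\label{T:vector}
The fibration $\varpi$ admits the structure of an algebraic vector bundle if and only if $n\le3$, or $n=4$ and $\operatorname{char}k=2$.
\end{theorem}

\begin{proof}
The first coefficients of $b$, as far as they occur, are
\[
b_1=a_1^{-1},\qquad b_2=-a_1^{-3}a_2,\qquad b_3=-a_1^{-4}a_3+2a_1^{-5}a_2^2.
\]
If $f_j=\sum_m c_{jm}t^m$ are the expansions on $U_1$, those on $U_2$ are $f_j(b(t))$. Their coefficients of $t^2$ and $t^3$ are
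\[
c_{j1}b_2+c_{j2}b_1^2\qquad\text{and}\qquad c_{j1}b_3+2c_{j2}b_1b_2+c_{j3}b_1^3.
\]
The first is linear in the fibre coordinates, and so is the second when $2=0$. By symmetry the same holds for every pair of charts. Hence $\varpi$ is a vector bundle in the cases listed.

For the converse, consider the section $Z$ of $\varpi$ formed by the subschemes that lie on a line. On each chart, its ideal $\cJ$ is generated by the fibre coordinates. Fix $m$ with $2\le m\le n-1$. Modulo $\cJ^2$, the coefficient of $t^m$ in $b(a(t))$ is $b_1a_m+a_1^mb_m$. Multiplying by $a_1$, we find
\begin{equation}\label{E:first}
a_m+a_1^{m+1}b_m\in\cJ^2\qquad\text{on }U_1\cap U_2.
\end{equation}

Suppose that $\varpi$ has a vector bundle structure. After a translation, $Z$ is its zero section. The coordinate rings of $U_1$, $U_2$ and $U_1\cap U_2$ are then compatibly graded by degree along the fibres, and $\cJ^r$ is the part of degree at least $r$. Let $\alpha\in k[U_1]$ and $\beta\in k[U_2]$ be the degree one parts of $a_m$ and $b_m$. The function $a_1$ comes from the base and so has degree zero. Hence, by \eqref{E:first},
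\begin{equation}\label{E:linear}
\alpha+a_1^{m+1}\beta=0,\qquad \alpha-a_m\in\cJ^2,\qquad \beta-b_m\in\cJ^2.
\end{equation}

The diagonal torus in $G$ gives the same three rings a second grading, by $\mathbb Z^q$, which we do not assume to be compatible with the first. The coordinate $c_{jr}$ on $U_i$ has weight $e_j-re_i$. For $j\ne i$, the $j$th entry of the weight of a monomial on $U_i$ therefore counts its factors of the form $c_{jr}$. It follows that $a_m$ is the only monomial on $U_1$ of weight $e_2-me_1$, and $b_m$ is the only monomial on $U_2$ of weight $e_1-me_2$. Neither occurs in an element of $\cJ^2$ on its chart, so they are the components of $\alpha$ and $\beta$ of these weights. Multiplication by $a_1^{m+1}$ carries the weight $e_1-me_2$ to $e_2-me_1$. Taking the component of weight $e_2-me_1$ in the first equation of \eqref{E:linear}, we obtain
\begin{equation}\label{E:exact}
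a_m+a_1^{m+1}b_m=0\qquad\text{on }U_1\cap U_2,\quad 2\le m\le n-1.
\end{equation}

Now evaluate at a point with $a(t)=t-t^2$, where $b(t)=t+t^2+2t^3+5t^4+\cdots$. If $n\ge4$, then \eqref{E:exact} with $m=3$ gives $2=0$ in $k$. If $n\ge5$, then $m=4$ gives $5=0$ as well, which is impossible.
\end{proof}

\end{document}
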